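\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbf G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\la}{\lambda}

\title{The $Q$-Kostka polynomials without vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short direct proofs of the Morris-type recurrence and the degree
formula for the $Q$-Kostka polynomials of Tudose and Zabrocki. Both are read
off from a single coefficient of a Schur $P$-polynomial times a product of
power series. The argument also gives the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The odd power sums generate an algebra $\Gamma$ of symmetric functions, with a
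basis of Schur $Q$-functions $Q_\la$ indexed by strict partitions. Tudose and
Zabrocki \cite{TZ} constructed a second basis $G_\mu[X;q]$, modeled on the
Hall-Littlewood functions. The coefficient $L_{\la\mu}(q)$ of $Q_\la$ in $G_\mu$
is called a $Q$-Kostka polynomial, and it is a $q$-analog of a number of marked
shifted tableaux.

The main result of \cite{TZ} is that these polynomials obey two of the basic
laws of the Kostka-Foulkes polynomials. They satisfy a recurrence of Morris
type, and $L_{\la\mu}(q)$ has degree $n(\mu)-n(\la)$ whenever $\la\geq\mu$
\cite[Propositions 4 and 6]{TZ}. Theorem~\ref{main} below contains both
statements.

The earlier proofs go through vertex operators. In \cite{TZ} the operator that
creates $G_\mu$ is expanded in terms of Clifford operators and adjoints of
multiplication, and its action is straightened to give the recurrence. The
degree is then found by an induction that compares all the terms of this signed
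recurrence. Jiang, Jing and Liu \cite{JJL} obtain the recurrence from a formula
for the adjoint vertex operator, which they prove by induction from auxiliary
commutation relations. They too deduce the degree by induction from the
recurrence.

We work with a polynomial in finitely many variables instead. The Cauchy
identity exhibits $L_{\la\mu}(q)$ as a coefficient of $P_\la(z_1,\ldots,z_N)$
times an explicit product. The recurrence comes from cancelling the factors that
contain $z_1$ in the symmetrization formula for $P_\la$. The degree comes,
independently, from keeping only the factors in adjacent variables. Neither
argument uses an operator, a scalar product, a straightening rule or an
induction. We also obtain the leading coefficient, which is not recorded in
\cite{TZ} or \cite{JJL}, and we do not need $\mu$ to be a partition.

Several ideas are borrowed. Coefficient formulas of this kind are classical for
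the Kostka-Foulkes polynomials \cite[III.6]{M}, and Wan and Wang \cite{WW} give
one for their spin Kostka polynomials, which are a different family. Our degree
argument adapts the familiar observation that the top term of Lusztig's
$q$-analog of weight multiplicity \cite{L} comes from the simple roots.
Lemma~\ref{cancel} is a polynomial form of \cite[Theorem 3.2]{JJL}; what we add
is its proof by cancellation.

Section 2 lists the four classical facts that we use, none of which involves the
parameter $q$. Section 3 proves the theorem and its consequences. Section 4, on
which nothing earlier depends, recovers the operator identities of \cite{TZ}.

\section{Notation and Definitions}

\subsection{Partitions and horizontal strips}

For a finite sequence $\mu$ of non-negative integers, put $|\mu|=\sum_i\mu_i$
and $n(\mu)=\sum_i(i-1)\mu_i$, and let $\ell(\mu)$ be the number of non-zero
entries. Sequences are padded with zeros when needed. We write $\la\geq\mu$ if
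$|\la|=|\mu|$ and $\la_1+\cdots+\la_i\geq\mu_1+\cdots+\mu_i$ for all $i$. The
letters $\alpha,\la,\nu$ always denote strict partitions, and $\alpha^{(s)}$ is
obtained from $\alpha$ by deleting $\alpha_s$.

We write $\la/\nu\in\Hs_r$ if $\la/\nu$ is a horizontal strip of $r$ cells, in
unshifted diagrams. In that case $a(\la/\nu)$ is the number of $c\geq1$ such
that the strip meets column $c$ but not column $c+1$. This is Macdonald's
exponent, and it is the one used in the worked examples of \cite{TZ}. It is $0$
for the empty strip and positive otherwise.

\subsection{Schur's $P$- and $Q$-functions}

Let $\Gamma=\Q[q][p_1,p_3,p_5,\ldots]$, where $p_k=\sum_ix_i^k$, and set
\[
E(z)=\sum_{r\geq0}q_r[X]z^r=\prod_i\frac{1+x_iz}{1-x_iz}
=\exp\Big(2\sum_{k\text{ odd}}\frac{p_kz^k}{k}\Big).
\]
The functions $Q_\la=2^{\ell(\la)}P_\la$ form a basis of $\Gamma$. We use the
following facts from \cite[Chapter III]{M}, where $P_\la$ is the Hall-Littlewood
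function at $t=-1$.

\begin{enumerate}
\item[(A)] \emph{The defining symmetrization formula} \cite[III (2.2)]{M}. If
$\ell=\ell(\la)$, then
\[
P_\la(z_1,\ldots,z_N)=\sum_{(i_1,\ldots,i_\ell)}\ \prod_{k=1}^{\ell}
\Big(z_{i_k}^{\la_k}\prod_{j\notin\{i_1,\ldots,i_k\}}
\frac{z_{i_k}+z_j}{z_{i_k}-z_j}\Big).
\]
The sum is over sequences of distinct indices in $\{1,\ldots,N\}$, so it is zero
if $\ell>N$. We call $z_{i_k}$ the $k$th \emph{selected} variable of a term.

\item[(B)] \emph{Triangularity} \cite[III (2.6)]{M}. If $\ell(\la)\leq N$, then
$P_\la(z_1,\ldots,z_N)$ is $z^\la$ plus an integer combination of monomials
$z^\gamma$ with $\gamma<\la$.

\item[(C)] \emph{The Cauchy identity} \cite[III (8.13)]{M}.
\[
E(z_1)\cdots E(z_N)=\sum_\la P_\la(z_1,\ldots,z_N)\,Q_\la[X].
\]

\item[(D)] \emph{The Pieri rule} \cite[III (8.15)]{M}.
\[
q_rP_\nu=\sum_{\la:\ \la/\nu\in\Hs_r}2^{a(\la/\nu)}P_\la .
\]
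\end{enumerate}

\section{The $Q$-Hall-Littlewood basis and its coefficients}

\subsection{Raising operator formula}

Define two power series in $t$,
\[
F(t)=\frac{1-t}{1+t},\qquad
K(t)=\frac{F(t)}{F(qt)}=\frac{1-t}{1+t}\cdot\frac{1+qt}{1-qt}.
\]
Let $\mu=(\mu_1,\ldots,\mu_N)$ be a sequence of positive integers. The
definition in \cite{TZ}, made there for strict $\mu$, is
$G_\mu=\prod_{i<j}K(R_{ij})\,q_{\mu_1}\cdots q_{\mu_N}$, where $R_{ij}$ raises
the $i$th index and lowers the $j$th. Written out, with $[z^\mu]$ denoting a
coefficient, this says
\begin{equation}\label{def}
G_\mu[X;q]=[z^\mu]\ E(z_1)\cdots E(z_N)\prod_{1\leq i<j\leq N}K(z_j/z_i).
\end{equation}
The last product is a power series in the ratios $z_{i+1}/z_i$, with
coefficients in $\Z[q]$. The $Q$-Kostka polynomials are defined by
$G_\mu=\sum_\la L_{\la\mu}(q)Q_\la$. Substituting (C) into \eqref{def} gives
\begin{equation}\label{coef}
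L_{\la\mu}(q)=[z^\mu]\ P_\la(z_1,\ldots,z_N)\prod_{1\leq i<j\leq N}K(z_j/z_i).
\end{equation}
In particular $L_{\la\mu}(q)$ lies in $\Z[q]$, and it is zero unless
$|\la|=|\mu|$.

\subsection{The recurrence and the degree}

We first extract the coefficient in a single variable.

\begin{lem}\label{cancel}
Let $Y=(y_1,\ldots,y_N)$ and $m\geq1$. Expanding in powers of $1/z$, we have
\[
[z^m]\ P_\alpha(z,Y)\prod_jK(y_j/z)
=\sum_{s:\ \alpha_s\geq m}(-1)^{s-1}q^{\alpha_s-m}\,
q_{\alpha_s-m}[Y]\,P_{\alpha^{(s)}}(Y).
\]
\end{lem}

\begin{proof}
Write $P_\alpha(z,Y)$ as in (A), and multiply each term by
\[
\prod_jF(y_j/z)=\prod_j\frac{z-y_j}{z+y_j}.
\]
Consider a term whose $s$th selected variable is $z$. Each $y_j$ occurs together
with $z$ in exactly one factor of this term. That factor is $(y_j+z)/(y_j-z)$
for the $s-1$ variables selected before $z$, and $(z+y_j)/(z-y_j)$ for the
others. These factors cancel against the multiplier. What remains is
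$(-1)^{s-1}z^{\alpha_s}$ times a term of (A) for $P_{\alpha^{(s)}}(Y)$, and each
such term arises once.

A term in which $z$ is not selected has degree $0$ as a rational function of
$z$, and so does the multiplier. Their product contributes no positive power of
$z$. Hence
\[
P_\alpha(z,Y)\prod_jF(y_j/z)=\sum_s(-1)^{s-1}z^{\alpha_s}P_{\alpha^{(s)}}(Y)
+(\text{a power series in }1/z).
\]
Now multiply by $\prod_jF(qy_j/z)^{-1}=\sum_{r\geq0}q^r\,q_r[Y]\,z^{-r}$ and
take the coefficient of $z^m$.
\end{proof}

\begin{thm}\label{main}
Let $\mu$ be a sequence of positive integers.
\begin{enumerate}
\item For every $m\geq1$,
\begin{equation}\label{morris}
L_{\alpha,(m,\mu)}(q)=\sum_{s:\ \alpha_s\geq m}(-1)^{s-1}q^{\alpha_s-m}
\sum_{\la:\ \la/\alpha^{(s)}\in\Hs_{\alpha_s-m}}
2^{a(\la/\alpha^{(s)})}L_{\la\mu}(q).
\end{equation}
\item $L_{\la\mu}(q)=0$ unless $\la\geq\mu$. If $\la\geq\mu$, then
\[
L_{\la\mu}(q)=2^{d}\,q^{\,n(\mu)-n(\la)}+\text{terms of lower degree},
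\]
where $d$ is the number of $i$ with $\la_1+\cdots+\la_i>\mu_1+\cdots+\mu_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=\ell(\mu)$.

(1) Formula \eqref{coef} in the variables $z,y_1,\ldots,y_N$ reads
\[
L_{\alpha,(m,\mu)}(q)=[y^\mu]\ \Big([z^m]\,P_\alpha(z,Y)\prod_jK(y_j/z)\Big)
\prod_{i<j}K(y_j/y_i).
\]
Evaluate the inner coefficient by Lemma~\ref{cancel} and expand it by (D). By
\eqref{coef}, each resulting $P_\la(Y)$ contributes $L_{\la\mu}(q)$. This is
\eqref{morris}.

(2) We may assume that $|\la|=|\mu|$ and $\ell(\la)\leq N$, since otherwise
$\la\not\geq\mu$ and \eqref{coef} vanishes. For $1\leq i<N$ put
\[
t_i=z_{i+1}/z_i,\qquad b_i=(\la_1+\cdots+\la_i)-(\mu_1+\cdots+\mu_i).
\]
Then $z^\mu=z^\la t^b$ and $\sum_ib_i=n(\mu)-n(\la)$. By (B),
$f=z^{-\la}P_\la(z_1,\ldots,z_N)$ is a polynomial in the $t_i$ with constant
term $1$, and \eqref{coef} becomes
\[
L_{\la\mu}(q)=[t^b]\ f\prod_{i<j}K(t_it_{i+1}\cdots t_{j-1}).
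\]
This is zero unless all $b_i\geq0$, that is, unless $\la\geq\mu$.

In each factor of this product, the $q$-degree of a monomial is at most its
total $t$-degree. The monomials for which the two are equal sum to
$(1+qt_i)/(1-qt_i)$ in the factor $K(t_i)$, and to $1$ in every other factor.
So $L_{\la\mu}(q)$ has degree at most $\sum_ib_i$, and its term of that degree
is
\[
[t^b]\ \prod_{i<N}(1+2qt_i+2q^2t_i^2+\cdots)=2^d\,q^{\,n(\mu)-n(\la)}.\qedhere
\]
\end{proof}

\begin{ex}
For $L_{(5,4),(4,3,2)}$ we have $b=(1,2)$, so the leading term is $4q^3$. The
recurrence gives the whole polynomial:
\begin{align*}
L_{(5,4),(4,3,2)}
&=q\big(2L_{(5),(3,2)}+2L_{(4,1),(3,2)}\big)-L_{(5),(3,2)}\\
&=q(4q^2+4q)-2q^2=4q^3+2q^2.
\end{align*}
This agrees with the table in \cite{TZ}, whose entry is normalized by a factor
of $1/2$.
\end{ex}

\subsection{Further properties of the polynomials $L_{\la\mu}(q)$}

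The other properties proved in \cite[Proposition 1, Corollary 5,
Proposition 8]{TZ} now follow, in much the same way as they do there.

\begin{cor}
Let $\mu$ be a non-empty strict partition.
\begin{enumerate}
\item $L_{\mu\mu}(q)=1$. Together with $1$, the $G_\mu$ form a basis of the
$\Z[q]$-span of the $Q_\la$.
\item $G_\mu[X;0]=Q_\mu[X]$ and $G_\mu[X;1]=\prod_iq_{\mu_i}[X]$.
\item If $m>\la_1$, then $L_{(m,\la),(m,\mu)}(q)=L_{\la\mu}(q)$.
\item $L_{(|\mu|),\mu}(q)=2^{\ell(\mu)-1}q^{n(\mu)}$.
\item If $\la\geq\mu$, then $2^{\ell(\mu)-\ell(\la)}$ divides $L_{\la\mu}(q)$.
\item If $\ell(\mu)=2$ and $\la>\mu$, then $L_{\la\mu}(q)=2q^{n(\mu)-n(\la)}$.
\item If $\mu_i\geq\sum_{j>i}\mu_j$ for all $i$, then $L_{\la\mu}(q)$ has
non-negative coefficients.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{main}(2), the matrix $(L_{\la\mu})$ is unitriangular over
$\Z[q]$.

(2) At $q=1$ we have $K=1$. At $q=0$, the right side of \eqref{morris} is
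$(-1)^{s-1}L_{\alpha^{(s)},\mu}(0)$ if $\alpha_s=m$, and it is zero if $m$ is
not a part of $\alpha$. Induction on the length gives
$L_{\la\mu}(0)=\delta_{\la\mu}$.

(3), (4), (6) In each case \eqref{morris} has a single non-zero term. It gives,
respectively, the claim itself, the identity
$L_{(m+|\mu|),(m,\mu)}=2q^{|\mu|}L_{(|\mu|),\mu}$, which proves (4) by
induction, and $L_{(m+i,r-i),(m,r)}=2q^i$ for $1\leq i\leq r<m$.

(5) In a term of \eqref{morris}, either $\ell(\la)<\ell(\alpha)$, or
$\ell(\la)=\ell(\alpha)$ and the strip is not empty. So
$2^{\ell(\alpha)}L_{\alpha,(m,\mu)}$ is a $2\Z[q]$-combination of the
polynomials $2^{\ell(\la)}L_{\la\mu}$. By induction,
$2^{\ell(\la)}L_{\la\mu}\in2^{\ell(\mu)}\Z[q]$.

(7) If $m\geq|\mu|$, a strict partition $\alpha$ of $m+|\mu|$ has $\alpha_2<m$.
Only $s=1$ then occurs in \eqref{morris}, and we conclude by induction.
\end{proof}

\begin{rem}
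It is conjectured in \cite[Conjecture 7]{TZ} that $L_{\la\mu}(q)$ has
non-negative coefficients for every strict $\mu$. We do not prove this. The
conjecture needs strictness, although Theorem~\ref{main} does not: the
recurrence gives $L_{(2,1),(1,1,1)}(q)=4q^2-2q$.
\end{rem}

\section{The operators $\G_m$}

The vertex operator of \cite{TZ} is $\G(z)=\sum_{m\in\Z}\G_mz^m$. It acts on
$\Gamma$ by substituting $p_k\mapsto p_k-(1-q^k)z^{-k}$ and then multiplying by
$E(z)$. Since $\log F(t)=-2\sum_{k\text{ odd}}t^k/k$, the substitution sends
$E(y)$ to $K(y/z)E(y)$. Therefore
\begin{equation}\label{vertex}
\G(z)\prod_jE(y_j)=E(z)\prod_jK(y_j/z)E(y_j).
\end{equation}
Iterating this and comparing with \eqref{def} gives
$G_\mu=\G_{\mu_1}\cdots\G_{\mu_N}1$.

\begin{prop}[{\cite[Proposition 3]{TZ}}]
For $m\geq1$,
\[
\G_mQ_\la=\sum_{i\geq0}q^i\sum_{\nu:\ \la/\nu\in\Hs_i}
2^{a(\la/\nu)}(-1)^{\epsilon(m+i,\nu)}Q_{\nu+(m+i)}.
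\]
Here $\nu+(k)$ is $\nu$ with a part $k$ inserted, $\epsilon(k,\nu)$ counts the
parts of $\nu$ greater than $k$, and $Q_{\nu+(k)}=0$ if $k$ is a part of $\nu$.
\end{prop}

\begin{proof}
Take $N\geq\ell(\la)$ variables $Y$ and expand both sides of \eqref{vertex} by
(C). By (B), the non-zero polynomials $P_\nu(Y)$ are linearly independent. So
the coefficient of $Q_\alpha$ in $\G_mQ_\la$ is the coefficient of $P_\la(Y)$ in
Lemma~\ref{cancel}. Apply (D), and put $\nu=\alpha^{(s)}$ and $i=\alpha_s-m$.
\end{proof}

For completeness we include the commutation relation. The proof is essentially
that of \cite[Proposition 2.2]{JJL}, and we claim no improvement on it.

\begin{prop}[{\cite[Proposition 2]{TZ}}]
For all $r,s\in\Z$,
\begin{multline*}
(1-q^2)(\G_r\G_s+\G_s\G_r)
+q(\G_{r-1}\G_{s+1}-\G_{s+1}\G_{r-1}+\G_{s-1}\G_{r+1}-\G_{r+1}\G_{s-1})\\
=2(-1)^r(1-q)^2\delta_{r,-s}.
\end{multline*}
\end{prop}

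\begin{proof}
Let $g\in\Gamma$ and $t=z/u$. Let $g'$ be the image of $g$ under
$p_k\mapsto p_k-(1-q^k)(u^{-k}+z^{-k})$. Then $\G(u)\G(z)g=K(t)E(u)E(z)g'$, so
\[
(1-q^2-qt+q/t)\,\G(u)\G(z)g=F(t)M(u,z),
\]
where $M(u,z)=(1+qt)(1+q/t)E(u)E(z)g'$. The series $M$ is symmetric in $u$ and
$z$, and its part of any given total degree in $u,z$ is a Laurent polynomial.
Also $M(u,-u)=(1-q)^2g$, because only odd $k$ occur.

Add the coefficients of $u^rz^s$ and $u^sz^r$ in the displayed identity. On the
left we get the left side of the proposition applied to $g$. The series $F(t)$
in $t$ and the series $F(1/t)$ in $1/t$ add up to $2\sum_{k\in\Z}(-t)^k$. By the
symmetry of $M$, on the right we therefore get
\[
2\sum_{k\in\Z}(-1)^k[u^{r+k}z^{s-k}]M=2(-1)^s[u^{r+s}]M(u,-u)
=2(-1)^r(1-q)^2\delta_{r,-s}\,g.\qedhere
\]
\end{proof}

\end{document}
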